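\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Symmetric Weighted Density Approximation and the Insulating Gap of Ionic Hydrides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted density approximation (WDA) can make YH$_3$ and LaH$_3$ insulating, but the gap depends strongly on the model pair-distribution function. We show that the usual WDA places the level of a two-electron anion above its own removal energy, and we construct a symmetric WDA without this error. Its sum rule has a unique solution for bounded finite or periodic densities. It reproduces the uniform gas, and it is exact for one electron and for two-electron exchange. For a crystal of widely separated anions such as H$^-$, we prove that it has a self-consistent insulating solution whose gap tends to the exact-exchange value, independently of the shape parameters of the hole. The results are analytic. No new gap is computed for YH$_3$ or LaH$_3$ at their observed volumes.
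\end{abstract}
\maketitle

Yttrium and lanthanum change from reflecting metals to transparent insulators as they are loaded with hydrogen toward $M$H$_3$ \cite{huiberts}. In the ionic picture of this state, the valence electrons fill the $1s$ shells of three H$^-$ ions and the metal bands are empty. The local density approximation (LDA) lets the two sets of bands overlap \cite{wang}. Wu {\it et al.} \cite{wu} found that the weighted density approximation (WDA) \cite{wda} can separate them without spoiling the structure, and suggested that it does so by removing the self-interaction on hydrogen. However, their four model functions $G$ gave fundamental gaps of $-0.74$, $-0.35$, $-0.72$ and $0.41$ eV for hexagonal YH$_3$, and the best choice still fell 1--2 eV short of experiment. Here we identify an error that survives in the WDA on a doubly occupied site, and remove it with a symmetric exchange-correlation (xc) hole. For well separated ions the insulating gap can then be proved, and its limit does not depend on the shape parameters.

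The best calculated gaps for these hydrides come from the $GW$ approximation \cite{gw}. Other routes to larger gaps use the orbitals, as in exact exchange \cite{exx} and localized orbital corrections \cite{losc}, or model potentials that are not derivatives of an energy \cite{tb}. Within the WDA, Wu, Cohen and Singh \cite{wcs} proposed symmetrizing $G$, and left open how to obtain the potential. An earlier symmetrization gave an unphysical potential at a metal surface \cite{garcia}. Cuevas-Saavedra {\it et al.} \cite{ayers} normalized symmetric holes numerically, kept the uniform and one-electron limits, and obtained good energies for atoms and small molecules. Giesbertz {\it et al.} \cite{giesbertz} normalized a symmetric hole with a factor $A({\bf r})A({\bf r}')$, but relied on the Kohn-Sham orbitals for the steps in the potential. To our knowledge, none of these symmetric schemes has been proved solvable for a general density or shown to give a correct gap. We establish solvability, and obtain the required step from the density alone.

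We use atomic units and write $s=|{\bf r}-{\bf r}'|$, $n'=n({\bf r}')$, and $h=1-g=-G$, where $g$ is the pair distribution. The xc energy and the sum rule are
\begin{equation}
E_{\rm xc}=-\frac12\iint \frac{n\,n'\,h({\bf r},{\bf r}')}{s}\,d{\bf r}\,d{\bf r}',
\qquad
S({\bf r})\equiv\int n'\,h({\bf r},{\bf r}')\,d{\bf r}'=1 .
\label{exc}
\end{equation}
The usual WDA takes $h=H(s,\bar r({\bf r}))$ and fixes the weighted radius $\bar r$ by $S=1$. This alone does not cancel the Hartree energy $E_{\rm H}$ of one electron. If $H$ decreases with $s$, as $1/s$ does, Chebyshev's integral inequality gives $E_{\rm xc}<-E_{\rm H}$ unless $h\equiv1$.

The error that matters for a hydride occurs with two electrons, $n=2\phi^2$. Suppose that $H$ increases with $\bar r$. This holds for the three analytic forms of Ref.~\cite{wu}, whose amplitude $\propto(r_s|\epsilon_{\rm xc}|)^3$ and range $\propto1/|\epsilon_{\rm xc}|$ both grow with $r_s$. Suppose also that $H$ exceeds $1/2$ at low density, as it must if a one-electron hole can be normalized. Then $\bar r$ is finite, and differentiating Eq.~(\ref{exc}) gives
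\begin{equation}
v_{\rm xc}({\bf r})=-\int\frac{n'H(s,\bar r)}{2s}\,d{\bf r}'
+\int n'H(s,\bar r')\Big[b({\bf r}')-\frac1{2s}\Big]d{\bf r}',
\qquad
b=\frac{\int n'\,(\partial_{\bar r}H)/(2s)\,d{\bf r}'}{\int n'\,\partial_{\bar r}H\,d{\bf r}'}>0 .
\end{equation}
By the sum rule, $\int n v_{\rm xc}=2E_{\rm xc}+\int nb$. Let $E_2$ be the total energy of the ion in this functional, and $E_1$ the exact energy of one electron left in $\phi$. The orbital energy is then
\begin{equation}
e=E_2-E_1+\int\phi^2\,b\,d{\bf r}\;>\;E_2-E_1 .
\label{koop}
\end{equation}
This potential vanishes far from the ion \cite{wda}, so a distant empty level is not shifted. The gap therefore falls short of the functional's own frozen-orbital transfer energy for every such $G$. This is an instance of many-electron self-interaction \cite{mcy}. Exchange-only forms with depth pinned at $1/2$ escape the argument, but as functionals of the total density they cannot normalize the hole of one electron.

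We now define the symmetric functional. Its range is set by a nonlocal radius $\lambda({\bf r})$, a smooth two-electron version of that of Wagner and Gori-Giorgi \cite{nlr}:
\begin{equation}
\int n'\,f\big(s/\lambda({\bf r})\big)\,d{\bf r}'=2,\qquad f(x)=(1+x)^{-4}.
\label{lam}
\end{equation}
The left side increases from 0 to the electron number $N$, so $\lambda$ is unique for $N>2$ and for crystals. We put $\lambda=\infty$ for $N\le2$. The hole is
\begin{equation}
h=F(a+a'+\ln K),\qquad F(x)=\frac{e^x}{1+e^x},\qquad
K=\exp\Big\{-\Big[\frac{s}{\ell(\Lambda)}\Big]^q\Big\},\qquad
\Lambda^2=\frac{\lambda^2+\lambda'^2}{2},
\label{hole}
\end{equation}
where $a({\bf r})$ is fixed by $S=1$. The shape parameters are $q\ge2$ and a continuously differentiable function $\ell$. We require that $\ell/\Lambda$ lie between positive constants and that $d\ln\ell/d\ln\Lambda$ be bounded. The hole is symmetric and $0\le g\le1$. The two-point normalization follows the idea of Ref.~\cite{giesbertz}, and the logistic form is that of random graphs with prescribed degrees \cite{cds}.

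For $N\le2$ we have $K=1$ and $h=1/N$, with $a\to\infty$ at $N=1$. This gives the Fermi-Amaldi energy $-E_{\rm H}/N$ \cite{fa}, which is exact for one electron and is the exact exchange energy of a two-electron singlet. The other cases are covered by the following result.

\medskip
\noindent{\bf Theorem 1.} {\it Let $n\ge0$ be bounded, and either periodic and nonzero or integrable with $N>2$. Then $S=1$ has exactly one bounded solution $a$ (taken periodic for a crystal).}
\medskip

\noindent{\it Proof.} In both cases $\int n'K\,d{\bf r}'\le B$ for some constant $B$. For a finite system Eq.~(\ref{lam}) gives $\lambda\ge c(1+|{\bf r}|)$ with $c>0$, so $K$ has a positive lower bound. For a crystal, $K$ has a positive lower bound on each bounded range of $s$. Consider
\begin{equation}
\Psi[a]=\frac12\iint nn'\ln\big(1+e^{a+a'}K\big)\,d{\bf r}\,d{\bf r}'-\int na\,d{\bf r},
\end{equation}
with ${\bf r}$ in one cell for a crystal. Its gradient is $n(S-1)$. Its second variation, $\frac12\iint nn'hg\,(\delta a+\delta a')^2$, is strictly positive. Hence there is at most one solution where $n>0$. Elsewhere $S=1$ is a monotone equation for the single number $a({\bf r})$.

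By convexity $\Psi$ has a minimum on the set $|a|\le L$, at which
\begin{equation}
S\le1\ \text{ where } a>-L,\qquad S\ge1\ \text{ where } a<L .
\label{kkt}
\end{equation}
Suppose that the essential supremum $a_*$ of this minimizer is large. Let $\theta$ be the fraction of the electrons in $X=\{a\ge-a_*/2\}$. At a point with $a>0.9a_*$ we have $h\ge F(0.4a_*+\ln K)$ on $X$, and $S\le1$. As $a_*\to\infty$ this forces $\theta\le1/N+o(1)$ for a finite system and $\theta=o(1)$ for a crystal.

At a point outside $X$ we have $S\ge1$, and at most $Be^{-a_*}$ of the hole lies outside $X$. Integrate the rest of the hole over all such points, and use the symmetry of $h$ and $S\le1$ on $X$. This gives
\[
(1-\theta)(1-Be^{-a_*})\le\theta .
\]
Since $N>2$, the two bounds on $\theta$ conflict for large $a_*$. Thus $a\le a_0$, with $a_0$ independent of $L$. For $L>a_0$, Eq.~(\ref{kkt}) gives $1\le S\le Be^{a+a_0}$, which bounds $a$ below. For large $L$ neither constraint is active, and $S=1$. $\square$
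\medskip

The function $\ell$ is fixed by the uniform gas. There $\lambda=2^{1/3}r_s$, and $a$ is constant by uniqueness. With $I_k=\int_0^\infty x^kF(2a-x^q)\,dx$, Eq.~(\ref{exc}) becomes
\begin{equation}
\ell=r_s(3I_2)^{-1/3},\qquad r_s|\epsilon|=\tfrac32\,I_1(3I_2)^{-2/3},
\label{ueg}
\end{equation}
where $\epsilon$ is the energy per electron. When $a$ increases at fixed $r_s$, the change in $h$ is positive at small $s$, changes sign once, and carries no net charge. Therefore $r_s|\epsilon|$ increases strictly. Its limits are 0 and $3/4$, so every target between them determines $\ell$. The exchange value 0.458 gives $\ell\propto\Lambda$ and exact uniform-gas exchange at all densities. The full xc energy can be matched as long as $r_s|\epsilon_{\rm xc}|<3/4$, which includes $r_s\le30$. Beyond that we let the target level off smoothly. What follows holds for either choice.

To obtain the potential, add $\int nb(S-1)$ to $E_{\rm xc}$. By symmetry the sum is
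\[
\frac12\iint nn'h\Big(b+b'-\frac1s\Big)-\int nb .
\]
It is stationary in $a$ if the multiplier $b$ solves the linear equation
\begin{equation}
\int n'\,hg\Big(b+b'-\frac1s\Big)\,d{\bf r}'=0 .
\label{beq}
\end{equation}
This has the form $(1+\Pi)b=\Pi(1/s)$, where $\Pi$ averages over ${\bf r}'$ with weight $n'hg$. The normalized weight exceeds a fixed multiple of $n'$ (after folding into one cell for a crystal). So $\Pi$ strictly contracts $\sup b-\inf b$ and preserves constants, and $1+\Pi$ is invertible on bounded functions. Up to a positive factor, $1+\Pi$ is also the Jacobian of the sum rule, so $a$ and $b$ depend continuously on $n$. Differentiating at fixed $a$ and $b$, and using Eq.~(\ref{lam}) for the change in $\lambda$, we find
\begin{equation}
v_{\rm xc}({\bf y})=-\int\frac{n'h({\bf y},{\bf r}')}{|{\bf y}-{\bf r}'|}\,d{\bf r}'
+\int n'h({\bf y},{\bf r}')\,b'\,d{\bf r}'
-\int n\,\frac{Q}{M}\,f\Big(\frac{|{\bf r}-{\bf y}|}{\lambda({\bf r})}\Big)d{\bf r},
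\label{vxc}
\end{equation}
where
\begin{equation}
Q({\bf r})=\int n'hg\Big(b+b'-\frac1s\Big)\frac{\partial\ln K}{\partial\ln\lambda({\bf r})}\,d{\bf r}',
\qquad
M({\bf r})=\int n'\,\frac{4s/\lambda}{(1+s/\lambda)^5}\,d{\bf r}' .
\end{equation}
The first term is the potential of the hole, and the second will produce the step.

For a finite, inversion-symmetric, exponentially decaying density, this potential has the full $-1/y$ tail. At large $y$, $\lambda({\bf y})$ is of order $y$. The dependence of $\ln K$ on ${\bf r}'$ is then an odd term of order $r'/y$, plus $O((1+r'^2)/y^2)$. The odd term drops out of the sum rule and of the second integral in Eq.~(\ref{vxc}), and the third integral is $O(y^{-4})$. Hence $v_{\rm xc}={\rm const}-1/y+O(y^{-2})$.

We next consider an ionic crystal. Take any periodic arrangement of anions and cations, with $p$ anions per cell, and dilate it by a factor $d$. Let $t({\bf r})$ be the distance to the nearest anion, and $\Omega_j$ the region nearest to the anion at ${\bf R}_j$. Below, $c$ and $C$ are positive constants independent of $d$, and $\asymp$ means equality up to such factors. The symbol $o(1)$ refers to $d\to\infty$, uniformly in position and over the densities considered. Let $U_j$ be the Coulomb potential of $n/2$ restricted to $\Omega_j$, and define
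\[
J_j=\int_{\Omega_j}\frac n2\,U_j\,d{\bf r},\qquad
w_j({\bf y})=\int_{\Omega_j}n'h({\bf y},{\bf r}')\,d{\bf r}' .
\]
The weights $w_j$ are nonnegative and add up to one.

\medskip
\noindent{\bf Lemma.} {\it Suppose that $n$ is periodic, $0\le n\le Ce^{-ct}$, and each $\Omega_j$ holds $2+O(e^{-cd})$ electrons. Then for ${\bf y}\in\Omega_j$,
\begin{equation}
v_{\rm xc}({\bf y})=-U_j({\bf y})+\frac12\sum_kw_k({\bf y})J_k+o(1),
\label{step}
\end{equation}
and $w_j({\bf y})=1-o(1)$ when $t({\bf y})\le d^{1/2}$.}
\medskip

\noindent{\it Proof.} (i) {\it The range.} Let ${\bf r}\in\Omega_j$ and $T=1+t({\bf r})$. At least one electron of $\Omega_j$ lies at distances between $cT$ and $CT$ from ${\bf r}$, and the mean distance is at most $CT$. The contribution of $\Omega_j$ to Eq.~(\ref{lam}) therefore falls short of 2 by an amount $\asymp\min(1,T/\lambda)$, up to $O(e^{-cd})$. The other anions would contribute more than 2 if $\lambda/d$ were large. So $\lambda\le Cd$, and they contribute $\asymp(\lambda/d)^4$. Equating the two amounts gives
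\begin{equation}
\lambda\asymp T^{1/5}d^{4/5},\qquad cT\le\lambda\le Cd,\qquad M\ge cT/\lambda\ge c\,d^{-4/5}.
\label{range}
\end{equation}
Call the ball of radius $d^{1/5}$ about an anion its core. In a core, $cd^{4/5}\le\lambda\le Cd^{21/25}$. The density outside the cores is smaller than any power of $d$. All the kernels are summable over cells, so we may drop this density whenever the other factors are polynomially bounded.

(ii) {\it The kernel.} For ${\bf y}\in\Omega_j$ and ${\bf r}'$ in core $k$, we claim that $K({\bf y},{\bf r}')=K_k({\bf y})+o(1)$, with errors whose sum over $k$ is also $o(1)$.

If $t({\bf y})\le d^{1/2}$, then $cd^{4/5}\le\ell\le Cd^{9/10}$. We have $s\le2d^{1/2}$ for $k=j$, and $s\ge c|{\bf R}_k-{\bf R}_j|$ otherwise. The claim holds with $K_k=\delta_{jk}$.

If $t({\bf y})>d^{1/2}$, then $\lambda({\bf y})\ge cd^{9/10}\gg\lambda({\bf r}')$. Up to factors $1+o(1)$, $\Lambda=\lambda({\bf y})/\sqrt2$ and $s=|{\bf y}-{\bf R}_k|$. These values define $K_k$, and the error is at most $o(1)\exp[-c(|{\bf y}-{\bf R}_k|/d)^q]$.

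In both cases Eq.~(\ref{range}) gives $K_j\ge c$ and $\sum_kK_k\le C$.

(iii) {\it The hole.} Minimize $\Psi$ on $|a|\le L$, with $L$ independent of $d$. On core $j$,
\[
S({\bf r})=\int_{{\rm core}\ j}n'F\big(a({\bf r})+a'\big)\,d{\bf r}'+o(1).
\]
The integral increases with $a({\bf r})$ at a rate bounded below. If two values of $a$ on the core differed by a fixed amount, the larger would have the larger $S$, contrary to Eq.~(\ref{kkt}). So $a$ is constant on the core up to $o(1)$. Then $S=2F(2a)+o(1)$, and Eq.~(\ref{kkt}) forces $a=o(1)$. At a general point it follows that
\[
S({\bf y})=2\sum_kF\big(a({\bf y})+\ln K_k({\bf y})\big)+o(1).
\]
For $L$ large enough, the bounds in (ii) make this greater than 1 at $a=L$ and less than 1 at $a=-L$. The constraints are thus inactive, and the minimizer is the solution of Theorem 1. Consequently $a$ is bounded uniformly in $d$. On core $k$, $h({\bf y},{\bf r}')=w_k({\bf y})/2+o(1)$ with summable errors. For $t({\bf y})\le d^{1/2}$ only core $j$ contributes, so $w_j=1-o(1)$.

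(iv) {\it The multiplier.} Since $a$ is bounded, $g\ge c$ and $\Pi(1/s)\le C$. Let $\beta=\sup|b|$, and let $\bar b_j$ be the mean of $b$ over core $j$ with weight $n$. Within that core $hg=1/4+o(1)$, so Eq.~(\ref{beq}) reads
\[
b+\bar b_j=U_j+(1+\beta)\,o(1).
\]
Averaging gives $\bar b_j=J_j/2+(1+\beta)\,o(1)$. Hence $|b|\le C+\beta\,o(1)$ on the cores, and then everywhere by Eq.~(\ref{beq}). It follows that $\beta\le C$ and $\bar b_j=J_j/2+o(1)$.

(v) {\it The potential.} By (iii) and (iv), the first two terms of Eq.~(\ref{vxc}) equal $\sum_kw_k(J_k/2-U_k)+o(1)$. Here $U_k=O(1/d)$ for $k\ne j$, and $U_j=o(1)$ unless $t\le d^{1/2}$. These terms therefore give Eq.~(\ref{step}).

For the third term we use $|\partial\ln K/\partial\ln\lambda|\le C(s/\ell)^q$. This gives $|Q|\le C$ everywhere. In a core, where $s\le2d^{1/5}$ and $\ell\ge cd^{4/5}$, it gives $|Q|\le Cd^{-6/5}$. Also $\int nf\,d{\bf r}\le C$, because $\lambda\le Cd$. By Eq.~(\ref{range}) the third term is $O(d^{-2/5})$. $\square$
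\medskip

We now make the density self-consistent. Each site carries a local potential $V_j$, with $|V_j|\le C/r$, which equals $-Z_j/r$ beyond a fixed radius. All anions have the same potential $V_{\rm a}$, and there are $2p$ electrons per cell. Coulomb sums use the periodic Green function of zero mean, so a uniform background absorbs any net charge. Because the Madelung potential disappears under dilation, we also allow a smooth periodic potential $\Phi({\bf r}/d)$ to stand in for it. Its value at site $j$ is $\Phi_j$.

Write $U[\rho]$ for the Coulomb potential of $\rho$. We assume that the isolated anion is bound in restricted Hartree-Fock theory. That is, a normalized orbital $\phi$ is the ground state of
\begin{equation}
\hat H_{\rm a}=-\tfrac12\nabla^2+V_{\rm a}+U[\phi^2]
\label{hf}
\end{equation}
with energy $e_0<0$. For two electrons this is also the exact-exchange Kohn-Sham Hamiltonian. Let $e_v$ be the largest of $e_0+\Phi_j$ over the anions. Let $e_c$ be the lowest empty level of the separated ions. This is the least of $\min\Phi$, any excited bound level of $\hat H_{\rm a}$ plus $\Phi_j$, and the ground level of any cation plus its $\Phi_j$.

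\medskip
\noindent{\bf Theorem 2.} {\it Suppose that $e_v<e_c$. For every $q$ and $\ell$ allowed above, and all sufficiently large $d$, the Kohn-Sham equations with the potential (\ref{vxc}) have a periodic self-consistent solution in which the lowest $p$ bands are full and separated from the rest by a gap $E_g$. As $d\to\infty$, the density on each anion tends to $2\phi^2$, and
\begin{equation}
E_g\to e_c-e_v .
\end{equation}}

\noindent{\it Proof.} Fix a small $\eta>0$. Choose smooth cutoffs $\chi_j$ with disjoint supports, equal to 1 within $\delta d$ of site $j$. Take $\delta$ so small that $\Phi$ varies by less than $\eta$ on each support. For a continuous periodic function $u$ and an anion $j$, let $\sigma_j(u)$ be the standard deviation of $\chi_ju$ in the probability density $\phi^2({\bf r}-{\bf R}_j)$. We seek a fixed point in the closed convex set
\[
{\cal U}=\{u:\ \|u\|_\infty\le\eta,\ \ \sigma_j(u)\le\eta^2\ \text{for every anion}\}.
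\]

Linearized about $\phi$ and restricted to functions orthogonal to it, the Hartree-Fock equation has the operator $\hat H_{\rm a}-e_0$ plus a nonnegative Coulomb term. This is positive definite. By the implicit function theorem, the equation with the added potential $\chi_j(u+\Phi-\Phi_j)$ has a solution $\phi_j$ near $\phi$. It depends continuously on $u$ and decays exponentially, uniformly in $u$ and $d$. A constant potential does not change the orbital, so in the Sobolev norm
\begin{equation}
\|\phi_j-\phi\|_{H^2}\le C\sigma_j(u)+O(1/d).
\label{lip}
\end{equation}
Define the trial crystal potential
\[
W=u+\Phi+\sum_{\rm sites}\chi_jV_j+\sum_{\rm anions}\chi_jU[\phi_j^2].
\]

We first locate its bands. The IMS localization formula \cite{cfks} states that
\[
\hat H=\sum_i\vartheta_i\hat H\vartheta_i-\tfrac12\sum_i|\nabla\vartheta_i|^2
\quad\text{when}\quad\sum_i\vartheta_i^2=1 .
\]
Apply it at each Bloch vector, with one cutoff of radius $d^{1/2}$ at each site and one for the remaining space. Each localized piece is at least $e_c-C\|u\|_\infty-o(1)$, apart from one state on each anion. Band $p+1$ therefore obeys the same bound.

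Within $\delta d$ of an anion, $W-\Phi_j$ is exactly the potential that defines $\phi_j$. Cutting off the $\phi_j$ there gives $p$ orthogonal Bloch sums that solve the eigenvalue equation up to $O(e^{-cd})$. Their energies are $e_0+\Phi_j+O(\|u\|_\infty)+o(1)$. For small $\eta$ these lie a fixed distance below band $p+1$. The Bloch sums thus span the lowest $p$ bands up to $O(e^{-cd})$. By the eigenvalue equation this estimate holds in $H^2$, and so pointwise. The density of these bands is $n=2\sum_j\chi_j\phi_j^2+O(e^{-cd})$, which satisfies the hypotheses of the Lemma.

Now form the Kohn-Sham potential $v_{\rm KS}[n]$. Up to $O(1/d)$, its external part is $\Phi+\sum\chi_jV_j$ and its Hartree part is $2\sum\chi_jU[\phi_j^2]$. With $J=\int\phi^2U[\phi^2]$, the Lemma gives
\begin{equation}
\tilde u\equiv v_{\rm KS}[n]-\frac J2-(W-u)=\frac12\sum_kw_k\,(J_k-J)+o(1).
\label{map}
\end{equation}
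By Eq.~(\ref{lip}), $\|\tilde u\|_\infty\le C\eta^2+o(1)$. Since $w_j=1-o(1)$ near anion $j$, we also have $\sigma_j(\tilde u)=o(1)$. So $u\mapsto\tilde u$ maps ${\cal U}$ into itself for small $\eta$ and large $d$.

At fixed $d$, the functions $n$ and $\phi_j$ are continuous in $u$ and bounded in $H^2$, and the $\phi_j$ decay uniformly. They therefore range over a relatively compact set of continuous functions, and $\tilde u$ depends continuously on them. Schauder's theorem gives a fixed point. There $v_{\rm KS}[n]=W+J/2$, so $n$ is self-consistent.

At the fixed point $\sigma_j(u)=o(1)$. Equation (\ref{lip}) then gives $\phi_j\to\phi$ and $J_j\to J$, and Eq.~(\ref{map}) gives $\|u\|_\infty=o(1)$. The top of band $p$ of $W$ tends to $e_v$, and band $p+1$ lies above $e_c-o(1)$. For the reverse bound, add one trial function to the $p$ Bloch sums. Use the cut-off state that defines $e_c$ or, if $e_c=\min\Phi$, a broad packet placed near that minimum and away from the sites. The min-max principle puts band $p+1$ below $e_c+o(1)$. $\square$
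\medskip

The same proof applies when a local correlation potential $v_{\rm cor}(n)$ is added to the exchange version. We need $v_{\rm cor}(0)=0$ and $x\,v_{\rm cor}(2x^2)$ continuously differentiable, as in the LDA. One inserts $v_{\rm cor}(2\phi^2)$ in Eq.~(\ref{hf}) and $\chi_jv_{\rm cor}(2\phi_j^2)$ in $W$. Invertibility of the linearized equation for the isolated anion must then be assumed, since it no longer follows from positivity.

The origin of the gap can be read from Eq.~(\ref{step}). On an anion the potential is the exact exchange potential raised by $J/2$, a shift of the same kind as in Eq.~(\ref{koop}). With a symmetric hole, however, a distant electron whose hole lies on the anions is raised by the same $J/2$. The shift cancels from the gap, whereas the usual WDA applies it to the valence states alone. The second term of Eq.~(\ref{vxc}) thus plays the part of the orbital-dependent response term of exact exchange \cite{kli}. Table \ref{tab1} compares the functionals.

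The effect is large for hydrogen. For the variational H$^-$ orbital $e^{-\zeta r}$ with $\zeta=11/16$, the step is $J/2=5\zeta/16$, or 5.8 eV. The Hartree-Fock level of H$^-$ is $e_0=-0.046$ hartree \cite{cox}. By Theorem 2, a dilute H$^-$ lattice in a neutralizing background has an insulating solution, with its valence band about 1.3 eV below the interstitial potential. The LDA does not bind this level at all \cite{shore}.

These results have definite limits. We have not calculated the bands of YH$_3$ or LaH$_3$, where the anions overlap, so we do not claim to have closed the 1--2 eV discrepancy or to improve on the $GW$ numbers. The limiting gap is that of exact exchange, because the hole (\ref{hole}) contains no correlation within an isolated two-electron ion. For the same reason it does not repair the spin-restricted dissociation of H$_2$. The solution of Theorem 2 is not shown to be the global energy minimum. Metal surfaces and equilibrium volumes remain to be examined.

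In conclusion, we have constructed a symmetric WDA that depends only on the density, can always be normalized, and has a potential determined by one linear equation. It removes the anion-level error of the usual WDA. In the limit of separated ions it gives a self-consistent insulator with the exact-exchange gap, for any arrangement of the sites and any allowed shape of the hole. In this limit the insulating state is a proved property of the functional, and no longer rests on selecting a favorable $G$.

\begin{table}[h]
\caption{Properties of three functionals. The last row is the error $e-v_{\rm xc}(\infty)-(E_2-E_1)$ in the level of an isolated two-electron ion. It is the amount by which the gap to a distant empty level falls short of the frozen-orbital transfer energy. The usual WDA is taken under the assumptions stated before Eq.~(\ref{koop}).
\label{tab1}}
\begin{ruledtabular}
\begin{tabular}{l|ccc}
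 & LDA exchange & usual WDA & symmetric WDA \\
\hline
one electron & inexact & overcorrected unless $h\equiv1$ & exact \\
tail of $v_{\rm xc}-v_{\rm xc}(\infty)$ in atoms & exponential & $-1/(2r)$ & $-1/r$ \\
level error & $|E_{\rm x}|/3$ & $\int\phi^2b>0$ & 0 \\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
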